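\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,bm,booktabs,fullpage}
\usepackage[numbers]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\va}{\bm{a}}
\newcommand{\vx}{\bm{x}}
\newcommand{\vy}{\bm{y}}
\newcommand{\vg}{\bm{g}}
\newcommand{\gF}{\mathcal{F}}
\newcommand{\gB}{\mathcal{B}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\ind}{\mathbf{1}}

\title{Payoff queries in congestion games:\\ Finding an equilibrium is almost as hard as learning the game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies how many payoff queries are needed to find an exact pure Nash equilibrium (NE) of a congestion game with $m$ players, $F$ facilities and unknown nondecreasing costs. Fearnley, Gairing, Goldberg and Savani treated symmetric networks and left asymmetric networks and general congestion games open. A proposed NE can be checked with $2F$ queries, because only one-unit deviations of the loads matter, and the whole game can be learned with $mF$ queries. We show that learning the whole game is essentially optimal. Once $m$ and $F$ both exceed a fixed power of $\log(mF)$, every randomized algorithm needs $mF/\polylog(mF)$ queries, even on a directed acyclic network. If a query also reveals the cost of each facility in use, $m/\polylog(mF)$ queries are still needed. On the other hand, every congestion game can be solved with $2^{O(F^3\log F)}\log m$ queries, so the condition on $F$ can be improved only in its exponent. Together, these results determine the payoff query complexity of both open classes up to polylogarithmic factors in the first regime, and up to a constant factor for every fixed $F$.
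\end{abstract}

\section{Introduction}

In a congestion game, each of $m$ players selects a subset of $F$ facilities and pays, for each selected facility, a cost that depends on its load \citep{rosenthal}. Routing is the standard example: facilities are roads and actions are paths. A pure Nash equilibrium (NE) always exists. In applications, however, the cost functions are seldom known and must be inferred from the joint actions that are tried.

\citet{fearnley} formalized this task through \emph{payoff queries}. An algorithm proposes a joint action and is told what each player pays. For parallel links, they found an NE with a number of queries logarithmic in $m$. For symmetric games on directed acyclic graphs (DAGs), they used $mF$ queries. Among their open problems, they asked for nontrivial upper and lower bounds for asymmetric networks and for general congestion games.

In the offline setting, \citet{jiang} identified the information on which an NE depends. A single deviation changes each load by at most one, so only the costs within one unit of the equilibrium loads are relevant. An NE therefore has a certificate of $O(F)$ numbers, whereas the game is described by $mF$ numbers. Since each cost function is sorted, one may hope to reach the certificate by some form of binary search. This leads to the following question:
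\begin{center}
\emph{Can the loads that certify an equilibrium be located without learning almost the entire game?}
\end{center}
We show that in general they cannot, unless the number of facilities is very small.

\subsection{Main Contributions}
Table~\ref{tab:summary} summarizes our results. Following \citet{jiang}, we distinguish \emph{agent-level} feedback, which is the usual payoff query, from the more informative \emph{facility-level} feedback.

\begin{table}[ht]
\centering
\begin{tabular}{l|c|c|c}
\toprule
 & Checking an NE & Finding an NE, $\min\{m,F\}\ge\polylog(mF)$ & Finding an NE, $F$ fixed\\
\midrule
Agent-level & $\le 2F$ & $\widetilde\Theta(mF)$ & $\Theta(\log m)$\\
Facility-level & $\le 2F$ & between $\widetilde\Omega(m)$ and $mF$ & $\Theta(\log m)$\\
\bottomrule
\end{tabular}
\caption{Worst-case numbers of queries. The upper bounds are deterministic and hold for all congestion games. The lower bounds hold for randomized algorithms on DAGs. Tildes hide powers of $\log(mF)$.}
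\label{tab:summary}
\end{table}

\noindent\textbf{1. A near-optimal lower bound.} With agent-level feedback, $\widetilde\Omega(mF)$ queries are necessary on asymmetric DAGs (Theorem~\ref{thm:lower}). This matches the upper bound obtained by viewing the game as a linear model. To our knowledge, no lower bound growing faster than $\log m$ was previously known for games with $\polylog m$ facilities. For such games, our bound is $\widetilde\Omega(m)$ under both types of feedback.

\noindent\textbf{2. One-unit deviations as memory accesses.} A player who joins a facility of load $k$ pays its cost at $k+1$ and no other entry of its cost function. We use this observation as a reading device: the load is an address and the cost function is a memory. Each such facility is paired with a twin carrying the opposite perturbation, so agent-level feedback reveals only a few entries per query. We then make every equilibrium solve a search problem that requires reading a large part of the memory.

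\noindent\textbf{3. A logarithmic upper bound for few facilities.} We solve every congestion game with $2^{O(F^3\log F)}\log m$ agent-level queries (Theorem~\ref{thm:upper}). Hence $m^{o(1)}$ queries suffice when $F\le(\log m)^{1/4}$, and the transition to nearly linear complexity occurs at $F=(\log m)^{\Theta(1)}$.

\subsection{Motivating Examples}

\begin{example}[\textbf{Facility-level feedback}]
A planner has an expensive traffic simulator for a small road network with several origins and destinations. Each run assigns a route to every driver and reports the delay on each road in use. Our lower bound says that finding a stable assignment can take nearly one run per driver.
\end{example}

\begin{example}[\textbf{Agent-level feedback}]
An operator assigns bundles of shared machines to jobs and sees only the total delay of each job. With a fixed number of machines, logarithmically many trials find an assignment from which no job wants to move. With more machines, the operator may have to profile almost the whole system.
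\end{example}

\subsection{Related Work}

\paragraph{Learning in Congestion Games.} The closest work is \citet{fearnley}, discussed above. \citet{cui} represented players' payoffs by linear features of dimension $mF$ and learned approximate equilibria from noisy feedback with sample complexity polynomial in $m$ and $F$. \citet{jiang} used the same features offline. They introduced the one-unit deviation condition, and separated the feedback types using games whose facility rewards differ but have equal sums. Lemma~\ref{lem:window} comes from the first two of these ideas, and our twin facilities resemble the last. \citet{babichenko} proved communication lower bounds for congestion games, in which the hardness comes from a large number of facilities.

\paragraph{Local Search and Integer Optimization.} Computing a pure NE of an asymmetric network game with \emph{known} costs is PLS-complete \citep{fabrikant,ackermann}, and computing a mixed NE is CLS-complete for linear costs \citep{anagnostides}. These results do not bound the number of queries. Our network layout is inspired by the grid of \citet{ackermann}. Two alternating registers and geometrically decreasing gate weights are classical devices in PLS reductions \citep{krentel,schaffer}. Random sampling gives a square-root speedup for black-box local search \citep{aldous}, so a nearly linear lower bound needs a search problem that resists sampling. Ours uses the forest of \citet{fenwick} and is similar in spirit to proofs of sequential work \citep{cohen}. Our upper bound adapts proximity scaling \citep{hochbaum} and the use of the Steinitz lemma in integer programming \citep{eisenbrand} to a setting where individual facility costs cannot be observed.

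\section{Preliminary}

\subsection{Congestion Game}
There are $m\ge2$ players and a set $\gF$ of $F\ge2$ facilities. Player $i$ has an action set $\mathcal A_i\subseteq2^{\gF}$. Facility $f$ has a nondecreasing cost function $c^f:[m]\to\mathbb R_{\ge0}$. In a joint action $\va$, the load $n^f(\va)$ is the number of players using $f$, and player $i$ pays $c_i(\va)=\sum_{f\in a_i}c^f(n^f(\va))$. Throughout, an NE is a joint action at which no player can strictly reduce her cost by changing her action. For a load vector $\vx$, the potential is
\[
\Phi(\vx)=\sum_{f\in\gF}\sum_{k=1}^{x_f}c^f(k).
\]
A unilateral deviation changes $\Phi$ by exactly the change in the deviator's cost \citep{rosenthal}. In a \emph{network} game, the facilities are the edges of a directed multigraph, and $\mathcal A_i$ consists of all paths from the source of player $i$ to her sink.

\subsection{Payoff Queries}
The algorithm knows the action sets but not the cost functions. It adaptively queries joint actions, and only the number of queries is counted. A query $\va$ is answered in one of two ways.

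\noindent$\bullet$ \textbf{Agent-level feedback:} the algorithm receives $c_i(\va)$ for every player $i$.

\noindent$\bullet$ \textbf{Facility-level feedback:} it receives $c^f(n^f(\va))$ for every facility $f$ in use.

Let $A_i(\va)\in\{0,1\}^{\gF\times[m]}$ be the indicator vector of $\{(f,n^f(\va)):f\in a_i\}$, and let $\theta_{f,k}=c^f(k)$. Then $c_i(\va)=\langle A_i(\va),\theta\rangle$.

\begin{lemma}\label{lem:window}
For any $I\subseteq\gF\times[m]$, at most $|I|$ agent-level queries determine $c_i(\va)$ for all pairs $(i,\va)$ such that $A_i(\va)$ is supported on $I$.
\end{lemma}
\begin{proof}
Among these vectors $A_i(\va)$, choose a basis of their span and query the corresponding joint actions. The other costs follow by linearity.
\end{proof}

\begin{proposition}\label{prop:easy}
With agent-level feedback, $mF$ queries suffice to find an NE, and $2F$ queries suffice to decide whether a given $\va$ is an NE.
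\end{proposition}
\begin{proof}
For the first claim, take $I=\gF\times[m]$. For the second, a player who deviates from $\va$ sees load $n^f(\va)$ or $n^f(\va)+1$ on each facility $f$ that she uses. Take these loads as $I$.
\end{proof}

\section{Congestion Game with Many Facilities}\label{sec:many}

\subsection{Impossibility Result}
Let $\ell=\lceil\log_2(mF)\rceil$.

\begin{theorem}\label{thm:lower}
There is an absolute constant $c$ such that, whenever $\min\{m,F\}\ge\ell^c$, there is a DAG with $F$ edges and $m$ players with the following property. Every randomized algorithm that finds an NE with probability at least $1/2$ for all nondecreasing costs makes, in the worst case, at least $mF/\ell^c$ queries with agent-level feedback and at least $m/\ell^c$ queries with facility-level feedback.
\end{theorem}

Section~\ref{sec:search} gives a search problem that needs almost linearly many memory probes, although it can be solved by moving a few heads over the memory. Section~\ref{sec:counter} shows how to store such a memory in the costs of a DAG. The main obstacle is monotonicity. Hiding data in a nondecreasing cost function adds a large convex term to the potential, and this term would pin each head in place. Sections~\ref{sec:plan} and~\ref{sec:instance} cancel it exactly, while ensuring that \emph{every} equilibrium solves the search problem.

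\subsection{A Search Problem with Hidden Addresses}\label{sec:search}
Fix an integer $h\ge1$ and a power of two $N\ge8h2^h$. An \emph{address} is an integer in $\{0,\dots,N-1\}$, identified with its binary expansion. The \emph{nodes} are $1,\dots,2^h-1$. The \emph{level} $\nu(v)$ of node $v$ is the exponent of the largest power of two dividing $v$. The children of $v$ are the nodes $v-2^j$ for $0\le j<\nu(v)$. This defines a forest with roots $2^h-2^j$, $0\le j<h$.

The input consists of tables $T_0,\dots,T_{h-1}$ with $N$ cells each. A cell holds a word of $w=h+\log_2N$ bits, split into an $h$-bit \emph{name} and a \emph{share}. The input is drawn as follows.
\begin{itemize}
\item A node $v$ of level $0$ has address $\alpha(v)=v$. Independently for each positive level, the nodes of that level receive distinct uniformly random addresses.
\item Independently for each node $v$ of positive level, the shares of its children are uniform subject to their bitwise XOR being $\alpha(v)$. The roots have share $0$.
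\item The cell $T_{\nu(v)}[\alpha(v)]$ holds the name $v$ and the share of $v$. All other cells are zero.
\end{itemize}
A \emph{probe} reads one cell. A node is probed when its cell is probed.

\begin{lemma}\label{lem:search}
A randomized algorithm making fewer than $2^{h-1}$ probes probes all the roots with probability at most $1/4$.
\end{lemma}
Informally, a node can be found only by reading all of its children or by guessing, and guesses are too rare to help. The proof is in Appendix~\ref{app:many}.

\subsection{Counter Systems}\label{sec:counter}
We describe the hard game in an intermediate language with two kinds of players.

A \emph{counter of length $L$} has $2^{L-1-i}$ players of type $i$ for each $0\le i<L$. Each of them is either on or off. If $y_i$ players of type $i$ are on, the \emph{digits} and the \emph{value} of the counter are
\[
d_i=y_i-\sum_{i'>i}y_{i'},\qquad x=\sum_iy_i=\sum_i2^id_i .
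\]
Thus $0\le x<2^L$, although the digits need not lie in $\{0,1\}$. Turning on a player of type $i$ increases $d_i$ and $x$ by one, decreases each lower digit by one, and leaves the higher digits unchanged. Since $0\le\sum_{i'>i}y_{i'}\le2^{L-1-i}-1$, we have:
\begin{equation}\label{eq:available}
\text{if $d_i\le0$, some player of type $i$ is off; if $d_i\ge1$, some player of type $i$ is on.}
\end{equation}
In particular, if all digits are in $\{0,1\}$, one player can change $x$ to either adjacent value in $\{0,\dots,2^L-1\}$ and keep them in $\{0,1\}$. To increment, take the type of the lowest zero digit. To decrement, take the type of the lowest nonzero digit.

The quantities $d_0,\dots,d_{L-1},x$ are the \emph{ports} of the counter, and $x$ is its \emph{tape port}. A \emph{bit} is a counter of length one, which we access through its digit.

A \emph{selector} $p$ is a player with a finite option set $O_p$ and a \emph{scope}, which is a set of ports containing at most one port of each counter.

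\begin{definition}\label{def:system}
A counter system consists of counters, selectors and an objective
\[
\Psi=\sum_{C}\phi_C(C)+\sum_p\Big[\gamma_p(o_p)+\sum_{C\in\operatorname{scope}(p)}\psi_{p,C}(o_p,C)\Big].
\]
Here $C$ denotes both a port and its current value, $o_p$ is the option of $p$, and $|\psi_{p,C}|\le B_{p,C}$. Each $\phi_C$ is a polynomial of degree at most two whose quadratic coefficient is at least
\begin{equation}\label{eq:convex}
2\sum_{p:\,C\in\operatorname{scope}(p)}|O_p|B_{p,C}.
\end{equation}
A state is stable if no single player can decrease $\Psi$.
\end{definition}

\begin{lemma}\label{lem:embed}
For every counter system there is a network game on a DAG, with the same players, in which every NE encodes a stable state. The number of edges is
$O\big(\#\text{ports}+\sum_p|O_p|(1+|\operatorname{scope}(p)|)\big)$.

Suppose further that the input affects only the values $\psi_{p,C}(o,x)$ at tape ports, and that each such value depends on at most one cell. Then the graph and the encoding do not depend on the input. A facility-level query can be answered with at most one probe per edge, and an agent-level query with at most $2\cdot\#\text{selectors}\cdot\#\text{counters}$ probes.
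\end{lemma}
Each counter becomes a path whose loads represent its ports. A selector reads a port by sharing one edge of that path. The proof, which covers queries along arbitrary paths, is in Appendix~\ref{app:many}.

\subsection{Guiding the Heads}\label{sec:plan}
Write $N=R\,2^L$ with $R=2^\kappa$, and assume $h,L,\kappa\le\ell$. For each table $j$ we use a \emph{head}, made of a counter of length $L$ with value $x_j$ and a string $\rho_j$ of $\kappa$ bits. In this subsection all digits are in $\{0,1\}$. Head $j$ points to the address $z_j=(\rho_j,x_j)$, which we view as an integer vector with $\kappa+1$ coordinates. We call $z=(z_0,\dots,z_{h-1})$ a \emph{position}. Its \emph{observables} are the \emph{address bits}, namely the bits of $\rho_j$ and the digits of $x_j$, and the \emph{content bits}, namely the bits of $T_j[z_j]$.

For $0\le t<2^h$, let $J(t)$ be the set of indices of the ones in the binary expansion of $t$, and let $t[j]=2^j\lfloor t/2^j\rfloor$. We say that $t$ is \emph{valid} at $z$ if $T_j[z_j]$ has name $t[j]$ for all $j\in J(t)$. Zero is always valid. Let $t(z)$ be the largest valid number. If $t(z)=2^h-1$, the heads point to the roots. A positive valid $t$ is the name under head $\nu(t)$, so a circuit of size $\poly(\ell)$ computes $t(z)$ from the observables.

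A \emph{plan} is a triple $s=(t,u,\zeta)$. Here $0\le t<2^h$, $\zeta$ is a position, and $u$ lists a claimed word $u_j$ with name $t[j]$ for every $j\in J(t)$. If $t<2^h-1$, the \emph{moving head} is $j^*=\nu(t+1)$. Note that $j^*\notin J(t)$, while $0,\dots,j^*-1\in J(t)$. The \emph{target} is the address $t+1$ if $j^*=0$, and the XOR of the shares in $u_0,\dots,u_{j^*-1}$ otherwise.

Let $D(s)$ be the $1$-norm distance from $\zeta_{j^*}$ to the target, with $D(s)=0$ if $t=2^h-1$. We have $D(s)\le\kappa+2^L-1<N$. If $D(s)>0$, obtain $\zeta'$ from $\zeta$ by moving the first coordinate of $\zeta_{j^*}$ that differs from the target one unit toward it. Otherwise let $\zeta'=\zeta$. Define
\begin{align}
V(s)&=N(2^h-1-t)+D(s),\qquad K=2^{h+2}N,\qquad M=20wRK,\notag\\
P(s,z)&=2V(s)-\langle\zeta'-\zeta,\,z-\zeta\rangle+M\langle z-\zeta,\,z-\zeta'\rangle+K\operatorname{err}(s,z),\label{eq:P}
\end{align}
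where $\operatorname{err}(s,z)$ is the sum over $j\in J(t)$ of the Hamming distance between $u_j$ and $T_j[z_j]$. The third term supplies the convexity required by (\ref{eq:convex}), yet it vanishes at both ends of the planned step.

The \emph{canonical plan} at $z$ is $s^*(z)=\big(t(z),(T_j[z_j])_{j\in J(t(z))},z\big)$.

\begin{lemma}\label{lem:plan}
For every position $z$:
\begin{enumerate}
\item[(a)] $P(s,z)\ge P(s^*(z),z)+1$ for every plan $s\ne s^*(z)$.
\item[(b)] If $t(z)<2^h-1$, the position $\zeta'$ of $s^*(z)$ satisfies $P(s^*(z),\zeta')=P(s^*(z),z)-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Write $s^*=s^*(z)$. We have $P(s^*,z)=2V(s^*)<2^{h+1}N$. Since $\zeta$ and $\zeta'$ differ by at most one unit in one coordinate, $\langle z-\zeta,z-\zeta'\rangle$ is a nonnegative integer that vanishes exactly when $z\in\{\zeta,\zeta'\}$. Also $|\langle\zeta'-\zeta,z-\zeta\rangle|<N$. So if $z\notin\{\zeta,\zeta'\}$ or $\operatorname{err}(s,z)>0$, then $P(s,z)\ge K-N\ge2^{h+1}N$, as required.

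Otherwise the claims of $s$ are true at $z$, so $t$ is valid and $t\le t(z)$. Put $\tilde s=(t,u,z)$. Either $t=t(z)$ and $\tilde s=s^*$, or $t<t(z)$ and $V(\tilde s)>V(s^*)$ because $D(s^*)<N$. If $z=\zeta$, then $s=\tilde s\ne s^*$ and $P(s,z)=2V(\tilde s)\ge2V(s^*)+2$. If $z=\zeta'\ne\zeta$, then $V(s)=V(\tilde s)+1$ and $P(s,z)=2V(\tilde s)+1\ge2V(s^*)+1$.

(b) Let $t=t(z)$. For $j<j^*$, head $j$ points to the node $t[j]=t+1-2^j$. These nodes are the children of $t+1$, so the target is $\alpha(t+1)$. We have $J(t+1)=\{j^*\}\cup\{j\in J(t):j>j^*\}$, and $(t+1)[j]=t[j]$ for $j>j^*$. If head $j^*$ were at the target, $t+1$ would therefore be valid, contradicting maximality. Hence $\zeta'\ne z$. The plan makes no claim about head $j^*$, so the step changes only the second term of (\ref{eq:P}), which becomes $-1$.
\end{proof}

\subsection{The Hard Instance}\label{sec:instance}
We now build a counter system containing the heads. It stores a plan in one register and prepares the next plan in another. Its objective is $\Psi=\Psi_{\rm digit}+\Psi_{\rm main}+\Psi_{\rm low}$. In the last two parts, a digit outside $\{0,1\}$ is read as $0$. A \emph{literal} is a Boolean quantity or its negation, and all circuits use NOR gates with two inputs.

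\paragraph{Records.} For a fixed plan, $P(s,z)-M\sum_jx_j^2$ is affine in the observables. Indeed, a bit equals its square and $x_j$ is linear in its digits. Passing to negated literals to fix the signs, we can write
\[
P(s,z)=\text{const}+M\sum_jx_j^2-g(s)-\sum_\lambda g_\lambda(s)\lambda(z).
\]
Here $\lambda$ ranges over the literals of the observables, and $g(s),g_\lambda(s)$ are nonnegative integers of $O(\ell)$ bits. For a content literal, $g_\lambda(s)=K$ if $s$ claims that $\lambda$ is true, and $g_\lambda(s)=0$ otherwise.

Give each plan a unique binary code. Let $\Gamma_0$ be a circuit of size $\poly(\ell)$ that outputs a \emph{legality bit}, indicating whether its input is the code of a plan $s$. For legal inputs it also outputs the binary digits of $g(s)$, those of $g_\lambda(s)$ for address literals, and the bit $g_\lambda(s)/K$ for content literals.

A \emph{record} $r$ is any assignment of bits to the inputs and gates of $\Gamma_0$. Let $r(s)$ be the correct assignment on the code of $s$, and let $r^*(z)=r(s^*(z))$. For any record, read $g(r)$ and $g_\lambda(r)$ from its output bits, and put
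\[
\widehat P(r,z)=M\sum_jx_j^2-g(r)-\sum_\lambda g_\lambda(r)\lambda(z)-W\cdot(\text{number of correct gates}+\text{legality bit}),
\]
where $W=1+\max_r\big(g(r)+\sum_\lambda g_\lambda(r)\big)$. The difference $\widehat P(r(s),z)-P(s,z)$ is constant. By the choice of $W$, a record not of the form $r(s)$ is worse by at least $1$ than every record of that form. Lemma~\ref{lem:plan}(a) gives
\begin{equation}\label{eq:unique}
\widehat P(r,z)\ge\widehat P(r^*(z),z)+1\qquad\text{for all }r\ne r^*(z).
\end{equation}
Expand the outputs in binary, and write the correctness of each gate as a sum of disjoint conjunctions. This yields
\[
\widehat P(r,z)=M\sum_jx_j^2-\sum_\tau\omega_\tau\,\tau(r,z),
\]
with $\poly(\ell)$ conjunctions $\tau$ and weights $\omega_\tau>0$. Each $\tau$ consists either of at most three literals of $r$, or of one bit of $r$ and one literal of an observable. If $\tau$ contains a content literal of head $j$, then $\omega_\tau=K$, and its record bit is zero in $r(t,u,\zeta)$ unless $j\in J(t)$.

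\paragraph{Registers and trackers.} Add a bit $\sigma$ and two strings of bits $r^0,r^1$, each holding a record. For each $\tau$ and $k\in\{0,1\}$, form the \emph{clause} ``$\sigma=k$ and $\tau(r^k,z)$''. Give it a selector, called its \emph{tracker}. The tracker has an \emph{idle} option of value $0$ and an \emph{active} option of value
\[
\omega_\tau\cdot(\text{number of false literals in the clause}-1).
\]
If the clause contains a content literal of head $j$, there are instead $R$ active options, one for each $\rho'\in\{0,1\}^\kappa$. Option $\rho'$ evaluates that literal in the cell $T_j[\rho',x_j]$, and adds the Hamming distance between $\rho'$ and $\rho_j$ to the number of false literals. Set
\[
\Psi_{\rm main}=M\sum_jx_j^2+\text{the sum of the trackers' values}.
\]
Every option has value at least $-\omega_\tau\ind\{\text{the clause is true}\}$. Call it \emph{tight} if equality holds. The idle option is tight when the clause is false. The active option, with $\rho'=\rho_j$ where applicable, is tight when at most one literal is false. If all trackers are tight, then $\Psi_{\rm main}=\widehat P(r^\sigma,z)$.

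A state is \emph{switching} if $r^\sigma\ne r^*(z)$ and $r^{1-\sigma}=r^*(z)$. In a switching state, the \emph{free} literal of a clause is its $\sigma$-literal. In other states, it is the literal of an observable, if the clause has one. The \emph{prescribed} option of a tracker is active, with $\rho'=\rho_j$ where applicable, if all literals other than the free one are true. Otherwise it is idle. The prescribed option is always tight.

\paragraph{Low-order terms.} We add readers, gates and copies, and list terms $E_1,E_2,\dots$ in the following order. Each term has an \emph{owner}.
\begin{enumerate}
\item Each observable has a \emph{reader}. For an address bit, this is a selector with options $\beta\in\{0,1\}$, owning the term $\ind\{\beta\ne\text{that bit}\}$. For a content bit of head $j$, it has options $(\rho',\beta)$. Its term is the Hamming distance between $\rho'$ and $\rho_j$, plus $\ind\{\beta\ne\text{that bit of }T_j[\rho',x_j]\}$. Each reader is followed by a new bit $b$, its \emph{copy}, owning $\ind\{b\ne\beta\}$.
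\item A circuit $\Gamma_1$ computes $r^*(z)$ from these copies. Its gates are listed in topological order. A gate with input bits $b_1,b_2$ is a selector with options $\beta\in\{0,1\}$, owning $1+\beta(2b_1+2b_2-1)$. Each gate is followed by a copy as above, which feeds the later gates.
\item Each bit $b$ of $r^0$ and $r^1$ owns $\ind\{b\ne\beta\}$, where $\beta$ is the option of the corresponding output gate of $\Gamma_1$.
\item A circuit $\Gamma_2$, implemented like $\Gamma_1$, reads $\sigma,r^0,r^1$ and the copies of the observables. For each tracker it outputs whether the prescribed option is active.
\item Each tracker owns a term equal to $1$ if its choice between idle and active disagrees with the copy of its output of $\Gamma_2$, and $0$ otherwise. For an active option $\rho'$, add the Hamming distance between $\rho'$ and $\rho_j$.
\end{enumerate}
Both circuits have size $\poly(\ell)$. Each $E_q$ is an integer between $0$ and $\Lambda=\kappa+4$. With everything else fixed, its owner has a unique choice minimizing it. Set
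\[
\Psi_{\rm low}=\sum_q(\Lambda+1)^{-q}E_q .
\]
Then $0\le\Psi_{\rm low}<1$, and a decrease of $E_q$ outweighs any change in all later terms.

\paragraph{Digit terms.} Let $\Psi_{\rm digit}$ be the sum of $S_i\,d_i(d_i-1)$ over all counters and all their digits. Choose $S_0,S_1,\dots$ in this order. Take $S_i$ large enough for (\ref{eq:convex}) at every port $d_i$. Also take it larger than the range, over all states and inputs, of $\Psi_{\rm main}+\Psi_{\rm low}$ plus the digit terms of index less than $i$.

\medskip
This is a counter system. Apart from $\Psi_{\rm digit}$ and $M\sum_jx_j^2$, every term involves exactly one selector and is additive over the ports it reads. No selector reads two ports of one counter. The tape port of a head is read by $4w$ trackers, with $R+1$ options and bound $K$, and by $w$ readers, with $2R$ options and bound $1$. Thus $M=20wRK$ satisfies (\ref{eq:convex}). The tape ports of bits are unused. The input enters only through the tape ports of the heads, one cell per value, so all of Lemma~\ref{lem:embed} applies.

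\begin{lemma}\label{lem:stable}
In every stable state, all digits are in $\{0,1\}$ and $t(z)=2^h-1$.
\end{lemma}
\begin{proof}
Suppose some digit $d_i$ is outside $\{0,1\}$. By (\ref{eq:available}), a player of type $i$ can move it one unit toward this set. Its digit term drops by at least $2S_i$, and no other digit term of index at least $i$ changes. By the choice of $S_i$, the objective decreases. So all digits are in $\{0,1\}$. All the moves below preserve this property.

A reader, gate or copy occurs only in its own term $E_q$ and in later terms. It must therefore minimize its own term. By induction along the list, all readers, gates and copies hold their correct values. Next, a tracker that moves to its prescribed option does not increase $\Psi_{\rm main}$, since that option is tight. Unless it was already there, it strictly decreases its own term $E_q$, and it occurs in no other low-order term. Hence all trackers use their prescribed options and $\Psi_{\rm main}=\widehat P(r^\sigma,z)$. Write $r^*=r^*(z)$. There are three cases.

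\emph{Case 1: $r^\sigma\ne r^*$ and $r^{1-\sigma}=r^*$.} The state is switching. Flip $\sigma$. This changes only free literals, so all trackers remain tight. By (\ref{eq:unique}), $\Psi_{\rm main}$ drops by at least $1$, while $\Psi_{\rm low}$ changes by less than $1$. This contradicts stability.

\emph{Case 2: both registers differ from $r^*$.} The state is not switching, so all trackers of the register $r^{1-\sigma}$ are idle. Flip a bit in which $r^{1-\sigma}$ differs from $r^*$. This leaves $\Psi_{\rm main}$ unchanged and decreases the term owned by that bit. No earlier term changes, because $\Gamma_1$ does not read the registers. This again contradicts stability.

\emph{Case 3: $r^\sigma=r^*$.} The state is not switching. Suppose $t(z)<2^h-1$, and move from $z$ to the position $\zeta'$ of $s^*(z)$. This takes one player, by the observation after (\ref{eq:available}). Every idle tracker has a false literal of $\sigma$ or of a register, so it remains tight. An active tracker without a content literal has at most one false literal afterwards, so it remains tight. An active tracker with a content literal belongs to a head in $J(t(z))$. That head does not move, so this tracker also remains tight. By Lemma~\ref{lem:plan}(b), $\Psi_{\rm main}$ drops by $1$, a contradiction. Hence $t(z)=2^h-1$.
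\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
There is an absolute constant $c_0$ such that the system has at most $\ell^{c_0}$ counters, at most $\ell^{c_0}$ selectors and at most $h2^L+\ell^{c_0}$ players, and its network has at most $R\ell^{c_0}$ edges. Choose powers of two with
\[
\frac m{4\ell}<2^L\le\frac m{2\ell},\qquad\frac F{4\ell^{c_0}}<R\le\frac F{2\ell^{c_0}} .
\]
Let $N=R2^L$, and let $h$ be the largest integer with $8\ell\,2^h\le N$. For large enough $c$, these choices exist with $1\le h,L\le\ell$ and $0\le\kappa\le\ell$. They give at most $m$ players and $F/2$ edges, and $N\ge8h2^h$. Put the remaining players on a separate component, made of the remaining edges in parallel with zero cost. Note that
\[
2^h>\frac N{16\ell}>\frac{mF}{256\,\ell^{c_0+2}} .
\]

Suppose an algorithm finds an NE with probability at least $1/2$ using at most $n$ queries. Run it on the game built from the random tables, answering its queries by Lemma~\ref{lem:embed}. If it succeeds, Lemma~\ref{lem:stable} shows that its output gives the addresses of all the roots. Probe these $h$ cells. By Lemma~\ref{lem:search}, this procedure must be able to make at least $2^{h-1}$ probes. Hence
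\[
2\ell^{2c_0}n+h\ge2^{h-1}\quad\text{(agent-level)},\qquad Fn+h\ge2^{h-1}\quad\text{(facility-level)}.
\]
Both bounds follow when $c$ is large enough.
\end{proof}

\begin{remark}
The facility-level bound also holds for symmetric congestion games that are not network games, with at most twice as many facilities. Following \citet{fabrikant}, add one facility for each source--sink pair. Its cost is zero up to the number of players of that pair and prohibitively large beyond it. Let every player choose any pair's path together with that pair's facility. Every NE then has the correct number of players for each pair, so it is an NE of the original game. A query still needs at most one probe per facility.
\end{remark}

\section{Congestion Game with Few Facilities}\label{sec:few}

The hard instance uses polylogarithmically many facilities to cancel the convexity of the potential. With fewer facilities, convexity can be exploited, even though agent-level feedback need not identify the individual costs.

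\begin{theorem}\label{thm:upper}
An NE of any congestion game with nondecreasing costs can be found deterministically with $2^{O(F^3\log F)}\log m$ agent-level queries.
\end{theorem}

Let $X$ be the set of load vectors of joint actions, and put $G=(2F+1)^F$ and $Q=(2G+1)^F$. A nonzero vector $\vg$ is \emph{available} at $\vy\in X$ if, in some joint action with load $\vy$, at most $G$ players can change their actions so that the load becomes $\vy+\vg$. There are at most $Q$ such vectors $\vg$. Moving these players one at a time measures $\Phi(\vy+\vg)-\Phi(\vy)$ with at most $G+1$ queries.

The algorithm keeps an integer box $\gB$ of side length $D$ that contains a minimizer of $\Phi$ over $X$. Initially $\gB=[0,m]^F$. While $D\ge8GQ$, it performs the following round.
\begin{enumerate}
\item Put $\Delta=\lfloor D/(8GQ)\rfloor$. Partition $\gB$ into at most $\lceil(D+1)/\Delta\rceil^F$ sub-boxes with at most $\Delta$ integer points per side.
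\item For each sub-box and each $\vg$ available at some point of it, choose one such point $\vy$ and measure $\Phi(\vy+\vg)-\Phi(\vy)$.
\item Choose any nondecreasing costs consistent with all answers, and let $\widehat\Phi$ be their potential. Let $\widehat\vx$ minimize $\widehat\Phi$ over $X\cap\gB$.
\item Replace $\gB$ by the box of side length $2\lfloor D/4\rfloor$ centered at $\widehat\vx$.
\end{enumerate}
Once $D<8GQ$, it applies Lemma~\ref{lem:window} to the loads in $\gB$ and their one-unit increases, and outputs an NE whose load lies in $\gB$.

The analysis shows that a distant true minimizer would force one measured difference to be both negative and nonnegative. The proof is in Appendix~\ref{app:few}.

\begin{remark}
For fixed $F$, the bound is optimal, as already seen for parallel links \citep{fearnley}. Take two links with $c^1(k)=2\cdot\ind\{k>k^*\}$ and $c^2\equiv1$, and make any further links prohibitively expensive. Every NE has load $k^*$ on the first link, and each query reveals at most one bit about $k^*$. Hence $\Omega(\log m)$ queries are needed, even with randomization and facility-level feedback.
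\end{remark}

\section{Conclusion}
We studied the payoff query complexity of exact pure equilibria in asymmetric network games and general congestion games. It is $\widetilde\Theta(mF)$ once both parameters are at least polylogarithmic in $mF$, and $\Theta(\log m)$ for every fixed number of facilities. Thus the small certificate given by one-unit deviations can be almost as hard to locate as the game is to learn. We have not optimized the logarithmic exponents, and our lower bound does not address mixed equilibria. Under facility-level feedback, the dependence on $F$ beyond the polylogarithmic range remains open.

\appendix
\section{Omitted Proofs in Section~\ref{sec:many}}\label{app:many}

\begin{proof}[Proof of Lemma~\ref{lem:search}]
By averaging, we may assume that the algorithm is deterministic. Call a node of positive level \emph{lucky} if it is probed at a moment when one of its children has not yet been probed.

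Fix a node $v$ of positive level. Condition on the addresses of all other nodes and on the shares of all nodes except the children of $v$. Then $\alpha(v)$ is uniform over at least $N-2^h$ values. Every proper subset of the children's shares is uniform and independent of $\alpha(v)$.

Consider a history in which $v$ and at least one of its children have not been probed. Given $\alpha(v)$, this history has probability zero if $\alpha(v)$ is among the addresses probed in $T_{\nu(v)}$. It has the same probability for all other possible values of $\alpha(v)$. The next probe therefore finds $v$ with probability at most $1/(N-2^h-2^{h-1})\le2/N$. Summing over the probes,
\[
\Pr[v\text{ is lucky}]\le\frac{2^h}N\le\frac1{8h}.
\]

Let $Y$ count the nodes that have a lucky proper ancestor. Each node has fewer than $h$ proper ancestors, so $\mathbb E\,Y\le2^h/8$. Suppose all roots are probed. A probed node that is not lucky has all of its children probed. By induction from the roots, every node without a lucky proper ancestor is probed. At least $2^{h-1}$ of the $2^h-1$ nodes are not probed, so $Y\ge2^{h-1}$. By Markov's inequality, this has probability at most $1/4$.
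\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:embed}]
\emph{The graph.} Order the counters arbitrarily. Each counter becomes a directed path, its \emph{column}. The column has one \emph{segment} per port, in the order $d_{L-1},\dots,d_0,x$. The segment of port $C$ begins with a \emph{base edge}. Then, for each selector $p$ with $C$ in its scope and each $o\in O_p$, it has a \emph{reading edge} $e_{p,o,C}$ followed by a \emph{twin} $\bar e_{p,o,C}$. Between any two consecutive edges of this list, including across segments, insert a \emph{connector} of constant cost $H>0$.

The players of type $i$ share a new source and a new sink. The source has an \emph{off-entry} edge to the start of segment $d_i$ and an \emph{on-entry} edge to the start of the next segment. The sink has an \emph{off-exit} edge from the end of segment $d_i$ and an \emph{on-exit} edge from the end of the column. The \emph{off-route} traverses only segment $d_i$. The \emph{on-route} traverses all later segments.

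Each selector $p$ has a new source and a new sink. For each option $o$, join the source, the edges $e_{p,o,C}$ in the order of their counters, and the sink by new private edges. This gives the \emph{route} of $o$. Every edge leaves a source, enters a sink, goes forward in a column, or goes to a later column. The graph is therefore acyclic.

Call a joint action \emph{regular} if all players use the routes just described. Regular joint actions correspond to states of the system. In such a joint action, the number of counter players on segment $d_i$ is $2^{L-1-i}-d_i$, and on the tape segment it is $x$. Denote this number by $k_C$. We rewrite $\phi_C$ and $\psi_{p,C}$ as functions of $k_C$, extending $\psi_{p,C}$ by zero outside its range. The quadratic coefficient of $\phi_C$ is unchanged.

\emph{The costs.} With $B=B_{p,C}$, the reading edge and its twin have costs
\[
c^{e}(k)=2Bk+\psi_{p,C}(o,k-1),\qquad c^{\bar e}(k)=2Bk-\psi_{p,C}(o,k-1).
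\]
Both are nonnegative and nondecreasing. In a regular joint action, the pairs belonging to $p$ in segment $C$ contribute
\[
2|O_p|B\,k_C(k_C+1)+2B(k_C+1)+\psi_{p,C}(o_p,k_C)
\]
to the potential. Let $\chi_C(k_C)$ be the sum over $p$ of the first two terms. By (\ref{eq:convex}), $\phi_C-\chi_C$ is convex. Give the base edge the nondecreasing cost
\[
(\phi_C-\chi_C)(k)-(\phi_C-\chi_C)(k-1)+H_0,
\]
where the constant $H_0$ makes it nonnegative on $[m]$.

The first private edge of option $o$ has constant cost $\gamma_p(o)+H_1$, where $H_1$ makes it nonnegative. The other private edges have cost zero. Choose $H$ larger than the cost of any selector's route at any loads. This can be done using only the bounds $B_{p,C}$, independently of the input.

On-entry and off-exit edges have cost zero. For each type, give the off-entry and on-exit edges nonnegative constant costs such that both routes have the same total constant cost, counting connectors and the terms $H_0$. On regular joint actions, we now have $\Phi=\Psi+\text{const}$.

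\emph{Equilibria.} A counter player who leaves her column cannot reach her sink. Besides her two routes, she has only one path, which uses the off-entry, all segments from $d_i$ onward, and the on-exit. It contains every edge of the off-route except the free off-exit, and it has an additional connector. Switching to the off-route is a strict improvement.

A selector who uses a connector pays at least $H$ and improves by switching to any of her routes. A selector's path without connectors is one of her routes, because the only edges leaving the end of a reading edge are a connector and the next private edge of the same option. Hence every NE is regular. Since $\Phi=\Psi+\text{const}$ on regular joint actions, it is a stable state.

\emph{Queries.} Only the reading edges and twins in tape segments depend on the input. At a given load, the cost of each depends on at most one cell. This proves the claim for facility-level feedback.

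For agent-level feedback, consider an arbitrary joint action. Call a pair $(e,\bar e)$ in a tape segment \emph{balanced} if the same players use both edges. A balanced pair with load $k$ contributes $4B_{p,C}k$ to the cost of each of its users, regardless of the input. A counter player traverses all of a tape segment or none of it. A selector who uses $\bar e$ also uses $e$. If she uses $e$ but not $\bar e$, she leaves the column at $e$, which happens at most once per column. Thus there are at most $\#\text{selectors}\cdot\#\text{counters}$ unbalanced pairs. Two probes for each of them determine the costs of all players.
\end{proof}

\section{Omitted Proofs in Section~\ref{sec:few}}\label{app:few}

We use the Steinitz lemma in the form proved by \citet{grinberg}. For any norm on $\mathbb R^F$, a finite family of vectors of norm at most $1$ with sum zero can be ordered so that every partial sum has norm at most $F$.

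\begin{lemma}\label{lem:groups}
Let two joint actions have loads $\vx$ and $\vx'$. The players can be partitioned into groups of size at most $G$ with the following property. If one group switches from the first joint action to the second, the load changes by a vector $\vg$ each of whose coordinates is zero or has the sign of the corresponding coordinate of $\vx'-\vx$.
\end{lemma}
\begin{proof}
Take each player's load change, a vector in $\{-1,0,1\}^F$. For each $f$, add $|x'_f-x_f|$ copies of the $f$-th unit vector, with sign opposite to that of $x'_f-x_f$. This family sums to zero.

Apply the Steinitz lemma with the maximum norm. The partial sums take at most $G$ values. If the family has more than $G$ members, two partial sums coincide, which gives a proper nonempty subfamily with sum zero. Repeating this splits the family into zero-sum subfamilies of size at most $G$. In each of them, the players' changes sum to the negative of a sum of added unit vectors, and so have the required signs.
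\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We first show that each round keeps a minimizer in the box. Among the minimizers of $\Phi$ over $X$ that lie in $\gB$, let $\vx^*$ be closest to $\widehat\vx$ in the $1$-norm. Suppose $\|\vx^*-\widehat\vx\|_\infty>D/4$.

Apply Lemma~\ref{lem:groups} to joint actions with loads $\widehat\vx$ and $\vx^*$. Each group changes each load by at most $G$, so more than $D/(4G)$ groups have a nonzero change. Some vector $\vg\ne0$ is therefore the change of $\mu>D/(4GQ)\ge2\Delta$ groups.

Switching any collection of groups gives a point of $X$ that lies coordinatewise between $\widehat\vx$ and $\vx^*$, and hence in $\gB$. In particular, $\widehat\vx+\vg$ and $\vx^*-\vg$ are in $X\cap\gB$, and the latter is strictly closer to $\widehat\vx$ than $\vx^*$ is. By the choices of $\widehat\vx$ and $\vx^*$,
\begin{equation}\label{eq:signs}
\widehat\Phi(\widehat\vx+\vg)-\widehat\Phi(\widehat\vx)\ge0,\qquad\Phi(\vx^*)-\Phi(\vx^*-\vg)<0 .
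\end{equation}

The vector $\vg$ is available at $\vy^0=\widehat\vx+\lfloor\mu/2\rfloor\vg$. The algorithm therefore measured $\Phi(\vy+\vg)-\Phi(\vy)$ at some $\vy$ with $\|\vy-\vy^0\|_\infty\le\Delta-1$. If $g_f>0$, then $x^*_f\ge\widehat x_f+\mu g_f$, and $\mu\ge2\Delta$ gives
\[
\widehat x_f\le y_f\le x_f^*-g_f .
\]
If $g_f<0$, both inequalities are reversed.

Both potentials are sums of discretely convex functions of single coordinates. For such a function, the increment over a step $g_f$ is nondecreasing in the starting point when $g_f>0$, and nonincreasing when $g_f<0$. Summing over coordinates and using (\ref{eq:signs}), we obtain
\[
\widehat\Phi(\vy+\vg)-\widehat\Phi(\vy)\ge0>\Phi(\vy+\vg)-\Phi(\vy).
\]
However, these two differences are equal, because each is the same sum of differences of queried player costs. This contradiction shows that the new box contains $\vx^*$.

Each round at least halves $D$, so there are at most $\log_2m$ rounds. Since $D\ge8GQ$, we have $\Delta\ge D/(16GQ)$, and a round has at most $(18GQ)^F$ sub-boxes. It uses at most $(G+1)Q(18GQ)^F=2^{O(F^3\log F)}$ queries.

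The final step uses at most $F(8GQ+2)$ queries. As in Proposition~\ref{prop:easy}, these decide which joint actions with load in $\gB$ are equilibria. At least one of them is, because $\gB$ contains a minimizer of $\Phi$.
\end{proof}

\end{document}
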